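# Solving for QNM-Filtered Vacuum Waveforms: A Light-Ring Transition in Schwarzschild and Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian vacuum data on Schwarzschild were recently found to resemble the "direct wave" after quasinormal-mode filtering. The evidence was one sector of the waveform, evaluated at three positions. We derive the filtered waveform in closed form in the large-multipole limit, from the Zerilli equation and from the $\ell=m$ Teukolsky equation at any subextremal spin. Narrow data give one shape for all positions inside the light ring and another for all positions outside, both expressed in spherical Bessel functions. We also solve the transition layer, whose width is of order $\ell^{-1/2}$. For the two shapes, filtering the overtones $0,\dots,N$ displaces the complex frequency by exactly $N+1$ Lyapunov exponents at every instant. We further prove two results at every finite Schwarzschild multipole, including $\ell=2$. Vacuum data can reproduce any smooth filtered waveform exactly on a finite window, and the anti-causal sector becomes dominant as $N$ grows, wherever the data lie.

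## I. Introduction

The late signal from a perturbed black hole is dominated by quasinormal modes (QNMs), and rational filters remove chosen modes without fitting their amplitudes [1]. The few decaying cycles that survive have been named the direct wave (DW). They were modeled as near-horizon emission governed by the horizon angular velocity $\Omega_H$ and surface gravity $\kappa$ [2], and were reported in GW250114 [3]. Ma and Wang traced the DW of a Schwarzschild plunge to the anti-causal poles (ACPs) of the filter [4].

This interpretation is disputed. Horizon modes cancel in the signal at infinity [5–7], and little of the waveform is sourced inside the light ring [8]. Numerical-relativity residuals follow the light-ring frequency more closely than $\Omega_H$ [9,10], and their extraction depends on how many overtones are removed [11]. Other ways of removing the QNMs have therefore been proposed [6,12].

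Two works are closest to ours. Shi *et al.* [13] showed that filtering strongly affects DW modeling. They also found DW-like ACP sums for three vacuum Gaussians on Schwarzschild, and suggested that the morphology changes near the light ring. Dyer *et al.* [10] applied an eikonal filter analytically to a simplified Backwards-One-Body waveform. Their waveform is a model adopted at the outset, so it does not relate the residual to initial data. To our knowledge, no closed form for the rationally filtered response has been derived from the perturbation equations.

In this paper we obtain one. Section II introduces the filter and the radial equations. Section III contains exact statements at finite $\ell$. In particular, it strengthens the resemblance found in Ref. [13] to an equality with any prescribed waveform. Section IV contains the main result, the large-$\ell$ filtered waveform of Gaussian data in Schwarzschild and Kerr. For narrow data its envelope is, up to a constant,

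$$
z^{3/2}e^{\pm iz/2}\left[j_N(z/2)\pm i\,j_{N+1}(z/2)\right],\qquad z\propto e^{-\lambda u}.
$$

Here $u$ is retarded time, $\lambda$ is the Lyapunov exponent of the light ring, and the sign records on which side of the ring the data lie. Section V discusses the scope of these results.

We use units with $G=c=M=1$ and assume $|a|<1$.

## II. Methodology

We write $h(u)=\int\frac{d\omega}{2\pi}\hat h(\omega)e^{-i\omega u}$. The filter is

$$
F(\omega)=\prod_n\frac{\omega-\omega_n}{\omega-\omega_n^*}=1+\sum_n\frac{\rho_n}{\omega-\omega_n^*}. \tag{1}
$$

The distinct frequencies $\omega_n$ are the overtones $0,\dots,N$ of one multipole, with or without their mirror modes. In the time domain,

$$
\mathcal Fh(u)=h(u)+i\sum_n\rho_n e^{-i\omega_n^*u}\int_u^\infty du'\,e^{i\omega_n^*u'}h(u'). \tag{2}
$$

Thus $\mathcal Fh(u)$ involves only times $u'\ge u$, and $\mathcal F$ multiplies a decaying exponential $e^{-i\omega u}$ by $F(\omega)$. Since $|F|=1$ on the real axis, $\mathcal F$ preserves $L^2$ inner products.

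Both radial equations take the form

$$
Y''+QY=0, \tag{3}
$$

where a prime denotes $d/dx$, $dx/dr=(r^2+a^2)/\Delta$ and $\Delta=r^2-2r+a^2$. For the Zerilli equation, $Q=\omega^2-V^{\rm Z}_\ell$. For the Teukolsky equation [14] with $s=-2$ and $Y=\Delta^{s/2}(r^2+a^2)^{1/2}R$,

$$
Q=\frac{K^2-2is(r-1)K+\Delta(4is\omega r-\Lambda)}{(r^2+a^2)^2}-J^2-J'. \tag{4}
$$

Here $K=(r^2+a^2)\omega-am$, $\Lambda=A+a^2\omega^2-2am\omega$ with $A$ the angular eigenvalue, and $J=s(r-1)/(r^2+a^2)+r\Delta/(r^2+a^2)^2$. The formulas below cover the Zerilli case on setting $a=s=0$.

Let $Y^{\rm in}$ be ingoing at the horizon, and let $Y^{\rm up}\sim r^{-s}e^{i\omega x}$ be outgoing at infinity. The waveform at $\mathcal I^+$ is

$$
\hat\Phi(\omega)=\int dx\,G_\omega(x)g(x),\qquad G_\omega=-\frac{Y^{\rm in}}{Y^{\rm in}Y^{{\rm up}\,\prime}-Y^{{\rm in}\,\prime}Y^{\rm up}}. \tag{5}
$$

For the Zerilli equation this is the vacuum solution with $\Phi=0$ and $\partial_t\Phi=g$ at $t=0$, as in Ref. [13]. In Kerr it is the response of one separated mode to an impulse with radial profile $g$.

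For the large-$\ell$ limit we take $m=\ell$. Let $r_0$ and $\Omega>0$ be the radius and angular velocity of the equatorial light ring, with $a<0$ describing the retrograde ring. We put $x=0$ at $r_0$.

The $\ell=m$ angular mode is the ground state of a well at the equator. For bounded real $\omega-\ell\Omega$ it has $A=\ell^2+\ell\sqrt{1-a^2\Omega^2}+O(1)$ [15] and $\langle\cos^2\theta\rangle=O(1/\ell)$. The Hellmann–Feynman formula then gives $\partial_\omega A=O(1)$. Hence

$$
Q=\ell^2p^2+\ell\left[w_0+(\omega-\ell\Omega)w_1\right]+O(1),\qquad \partial_\omega Q=\ell w_1+O(1), \tag{6}
$$

where, with $K_0=(r^2+a^2)\Omega-a$,

$$
\begin{aligned}
p&=\frac{\Omega\,(r-r_0)\sqrt{r(r+2r_0)}}{r^2+a^2},\qquad
w_1=\frac{2(r^2+a^2)K_0+2a\Delta(1-a\Omega)}{(r^2+a^2)^2},\\
w_0&=\frac{2is\left[2r\Omega\Delta-(r-1)K_0\right]-\Delta\sqrt{1-a^2\Omega^2}}{(r^2+a^2)^2}.
\end{aligned}
$$

The remainders in Eq. (6) are smooth in $1/r$ up to the horizon and infinity, uniformly in $\ell$.

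The quartic $K_0^2-\Delta(1-a\Omega)^2=(r^2+a^2)^2p^2$ has a double zero at $r_0$. There, $K_0^2=\Delta(1-a\Omega)^2$ and $(r-1)K_0=2r\Omega\Delta$. These relations make $w_0(0)$ real and $w_1(0)$ positive. We define

$$
\mu=p'(0),\quad \lambda=\frac{2\mu}{w_1(0)},\quad \omega_{\rm LR}=\ell\Omega-\frac{w_0(0)}{w_1(0)},\quad \nu=\frac{\omega-\omega_{\rm LR}}{\lambda}. \tag{7}
$$

In Schwarzschild, $\lambda=\Omega=1/\sqrt{27}$ and $\omega_{\rm LR}=(\ell+\frac12)\Omega$. We take from the literature the eikonal spectrum at fixed $n$ [15–17],

$$
\omega_n=\omega_{\rm LR}-i\left(n+\tfrac12\right)\lambda+o(1). \tag{8}
$$

## III. Model comparisons

No large-$\ell$ limit is taken in this section. We begin with a question raised in Ref. [13]: what does agreement between filtered waveforms imply about the unfiltered ones?

Fix a window $W=[u_1,u_2]$. Let $h^\perp$ be the residual of the least-squares fit of $h$ on $W$ by the modes $e^{-i\omega_nu}$, extended by zero outside $W$. Let $h^\top$ be the corresponding residual for the growing modes $e^{-i\omega_n^*u}$. If $u_2=\infty$, no growing modes are fitted and $h^\top$ is the restriction of $h$ to $W$.

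**Result 1.** *For every square-integrable waveform, $(\mathcal Fh)^\top=\mathcal F(h^\perp)$. In particular,*

$$
\min_{c_n}\Big\|h-\sum_nc_ne^{-i\omega_nu}\Big\|_W\le\|\mathcal Fh\|_W, \tag{9}
$$

*with equality when $u_2=\infty$.*

*Proof.* On $u\ge u_1$, the waveform is the sum of $h^\perp$, a combination of the filtered QNMs, and a function supported in $u\ge u_2$. On $W$, Eq. (2) sends the second term to zero and the third to a combination of growing modes.

The normal equations of the fit read $\int e^{i\omega_n^*u}h^\perp du=0$. By Eq. (2), $\mathcal F(h^\perp)$ is therefore supported in $W$. For finite $W$, its Fourier transform is entire and vanishes at each $\omega_n$ because $F$ does, so it is orthogonal to the growing modes. It is thus the residual of $\mathcal Fh$. Equation (9) follows because $\mathcal F$ preserves norms. ∎

This is a signal-processing fact. The half-line case is the complementary-signal identity of Young and Huggins [18], the finite-window step is zero flipping [19], and a one-mode version appears in Ref. [8].

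Applied to $h=h_1-h_2$, it answers the question. If two filtered waveforms agree to within $\epsilon$ on $W$, the unfiltered ones agree to within $\epsilon$ up to a sum of the filtered QNMs. We next show that such agreement cannot by itself identify the source.

**Result 2.** *Consider the Zerilli equation for any $\ell\ge2$ and any $N$. Let $f$ be a smooth function on a finite window $W$, and let $\epsilon>0$. There are bounded vacuum data $g$, supported in $[-u_2-\epsilon,\,-u_1+\epsilon]$, for which $\mathcal F\Phi=f$ on $W$.*

*Proof.* The potential is integrable, so Picard iteration of the wave equation in null coordinates converges up to $\mathcal I^+$. It gives the time-domain Green function $G(u,x)=\Theta(u+x)k(u,x)$, with $k$ and $\partial_uk$ continuous and $k(-x,x)=\frac12$.

Extend $f$ smoothly with compact support in $u>u_1-\epsilon$, and put $\Phi_0=\mathcal F^{-1}f$. The inverse filter is causal, so $\Phi_0$ vanishes for $u\le u_1-\epsilon$. It also satisfies $\hat\Phi_0(\omega_n^*)=0$.

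The condition $\Phi=\Phi_0$ for $u\le u_2$ is equivalent to

$$
\tfrac12g(-u)+\int_{-u}^{-u_1+\epsilon}dx\,\partial_uk(u,x)\,g(x)=\dot\Phi_0(u). \tag{10}
$$

This Volterra equation of the second kind determines a continuous $g$ on $[-u_2,-u_1+\epsilon]$. It leaves $g$ free on $I=[-u_2-\epsilon,-u_2)$.

The functions $G_{\omega_n^*}(x)$ solve Eq. (3) with distinct values of $\omega^2$, so they are linearly independent on $I$. We can therefore choose $g$ on $I$ to make $\hat\Phi(\omega_n^*)=\int G_{\omega_n^*}g\,dx$ vanish for every $n$. Then $\Phi-\Phi_0$ is supported in $u\ge u_2$ and its transform vanishes at every $\omega_n^*$. Equation (2) gives $\mathcal F(\Phi-\Phi_0)=0$ for $u\le u_2$. ∎

Translating $f$ in time moves the shell of data to any position, including entirely outside the light ring. A nonrotating black hole with no source can thus reproduce the template of Ref. [3] exactly on a finite window, for any values of $\Omega_H$ and $\kappa$. These data are tuned to the target, and we make no claim about the signal after $u_2$.

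Finally, we consider the ACP sector studied in Refs. [4,13],

$$
\Phi_{\rm ac}(u)=\int_{-\infty}^{-u}dx\,(\mathcal FG)(u,x)\,g(x).
$$

Ma and Wang found numerically that this sector carries almost the whole filtered signal of a plunge [4].

**Result 3.** *For the Zerilli equation and any bounded, compactly supported $g$, we have $\|\mathcal F\Phi-\Phi_{\rm ac}\|\to0$ as $N\to\infty$, while $\|\mathcal F\Phi\|=\|\Phi\|$.*

*Proof.* Locally uniformly in $x$, $G_\omega(x)$ is bounded at low frequency and is $O(1/\omega)$ at high frequency. Hence $\|G(\cdot,x)\|$ is locally bounded. Let $\epsilon_N(x)$ be the distance in $L^2(-x,\infty)$ from $G(\cdot,x)$ to the span of the filtered QNMs. Minkowski's inequality and the equality case of Eq. (9) give

$$
\|\mathcal F\Phi-\Phi_{\rm ac}\|\le\int dx\,|g(x)|\,\epsilon_N(x). \tag{11}
$$

By Szász's theorem [20], distinct decaying exponentials are complete on a half-line when $\sum_n|{\rm Im}\,\omega_n|/(1+|\omega_n|^2)$ diverges. It diverges here, because Schwarzschild overtones have bounded real parts and $|{\rm Im}\,\omega_n|\sim n/4$ [21]. Thus $\epsilon_N(x)\to0$, and dominated convergence completes the proof. ∎

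ACP dominance therefore occurs even for data far from the black hole. It is not by itself evidence of near-horizon emission.

## IV. Vacuum case

We now determine what untuned data produce. Let $g=e^{-(x-x_c)^2/2\sigma^2}$, and let $\ell\to\infty$ at fixed $N$ in one of four regimes. To each we assign an entire function $H$.

| Case | Data | $H(z)$ |
|---|---|---|
| (a) Narrow, inside | $x_c<0$ fixed; $\ell\sigma$ has a finite limit | $e^{iz}$ |
| (b) Narrow, outside | $x_c>0$ fixed; $\ell\sigma$ has a finite limit | $e^{-iz}$ |
| (c) Transition layer | $\sqrt{\ell\mu}\,(x_c,\sigma)\to(y_c,\varsigma)$, with $\varsigma\ge0$ | $\exp\left[\dfrac{iz^2}{4}-\dfrac{iy_cz+\varsigma^2z^2/2}{1-i\varsigma^2}\right]$ |
| (d) Fixed data | $x_c$ and $\sigma>0$ fixed | $e^{-iz^2/4}$ |

To separate the ringing from the mirror branch and from the low-frequency tail, we use a band around $\omega_{\rm LR}$ whose width is sent to infinity after $\ell$. Let $\Pi$ be smooth, compactly supported, and equal to one near zero. Let $\Phi_B$ have Fourier transform $\Pi(\nu/B)\hat\Phi$. We write $d=N+1$.

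**Result 4.** *For the Zerilli equation and the $\ell=m$ Teukolsky equation, there are constants $C_\ell\ne0$ and real times $u_\ell$ such that, with $u=u_\ell+\tau/\lambda$ and $z=e^{-\tau}$,*

$$
\lim_{B\to\infty}\lim_{\ell\to\infty}\frac{e^{i\omega_{\rm LR}u}}{C_\ell}\,\mathcal F\Phi_B(u)=D(\tau)\equiv\frac{z^{d+1/2}}{(d-1)!}\int_0^1dv\,v^d(1-v)^{d-1}H^{(d)}(zv). \tag{12}
$$

*Without the filter, the limit is $z^{1/2}H(z)$. The convergence is locally uniform in $\tau$, together with all $\tau$ derivatives.*

The proof has five steps. The first two adapt the standard barrier-top connection method [16,22], keeping track of the errors and of the complex Teukolsky potential. All estimates are uniform for $\nu$ in bounded real sets.

*Step 1: the model equation.* With $y=\sqrt{\ell\mu}\,x$, Eq. (3) becomes $Y_{yy}+qY=0$, where $q=Q/(\ell\mu)$. By Eqs. (6) and (7), $q\to y^2+2\nu$ locally uniformly. The limiting equation is solved by the parabolic cylinder function

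$$
\varphi_\nu(y)=\int_0^\infty dz\,z^{-1/2-i\nu}E,\qquad E=e^{iy^2/2-iyz+iz^2/4}, \tag{13}
$$

with the contour tilted slightly upward. To verify this, use $E_{yy}+y^2E=(i+2iz\partial_z)E$ and integrate by parts.

The endpoint $z=0$ and the stationary point $z=2y$ give

$$
\varphi_\nu\sim\begin{cases}c_+|y|^{-1/2+i\nu}e^{iy^2/2},&y\to-\infty,\\ c_0\,y^{-1/2-i\nu}e^{-iy^2/2}+c_-\,y^{-1/2+i\nu}e^{iy^2/2},&y\to+\infty,\end{cases} \tag{14}
$$

where

$$
c_0=\sqrt{2\pi}\,e^{i\pi/4}2^{-i\nu},\qquad c_\pm=\int_0^\infty dz\,z^{-1/2-i\nu}e^{\pm iz}=\Gamma\!\left(\tfrac12-i\nu\right)e^{\pm(i\pi/4+\pi\nu/2)}. \tag{15}
$$

Each term in Eq. (14) has relative error $O(y^{-2})$ and may be differentiated.

*Step 2: matching.* Fix a large $\eta$. For $|y|\ge\eta$ define

$$
S=\tfrac12\eta^2+\nu\ln\eta+\int\sqrt q\,|dy|,
$$

with the integral running outward from $\pm\eta$.

We use the Liouville–Green estimate (Ref. [23], Chap. 6) in the following form. Take a path from a base point $P$, and suppose that $e^{2i[S(y')-S(y)]}$ is bounded whenever $y'$ lies between $P$ and $y$. This bounds the kernel of the Volterra equation for the error. There is then a solution with

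$$
Y=q^{-1/4}e^{iS}(1+\varepsilon),\qquad dY/dS=iq^{-1/4}e^{iS}(1+\tilde\varepsilon). \tag{16}
$$

Here $\varepsilon\to0$ at $P$, and both errors are of order $\int|q^{-1/4}(q^{-1/4})_{yy}\,dy|+|q_yq^{-3/2}|$. The same statement holds with $S\to-S$.

For $|y|\ge\eta$ and $|x|\le1$, we have $|q|\gtrsim y^2$, $|q_y|\lesssim|y|$ and $|q_{yy}|\lesssim1$. For $|x|\ge1$, we have $|Q|\gtrsim\ell^2$, and $\ell^{-2}Q$ has uniformly integrable derivatives. The errors are therefore $O(\eta^{-2}+\ell^{-1})$.

The hypothesis holds for the Zerilli equation because $S$ is real. For the Teukolsky equation we check three regions.

- On bounded $x$ intervals, ${\rm Im}\sqrt Q=O(1)$ because ${\rm Im}\,w_0(0)=0$. Hence ${\rm Im}\,S$ is bounded.
- At the horizon, $\sqrt Q\to\omega-m\Omega_H+2i\kappa$, where $\Omega>\Omega_H$. Hence ${\rm Im}\,S$ increases toward the horizon, and the solution based there is proportional to $Y^{\rm in}$.
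- At large $|r|$, $\sqrt Q=\omega+is/r+O(\ell/r^2)$. We leave the real axis at a large fixed radius and continue $S$ vertically into ${\rm Im}\,r>0$. There ${\rm Im}\,S$ increases, and the recessive solution is proportional to $Y^{\rm up}$.

Let $\psi^{\rm in}$ and $\psi^{\rm up}$ be $c_+$ times the solutions (16) based at the horizon and at infinity. By Eq. (14), the Cauchy data of $\psi^{\rm in}$ at $y=-\eta$ are those of $(1+\alpha)\varphi_\nu+\beta\varphi_\nu^*$, with $\alpha,\beta=O(\eta^{-2})+o(1)$. At fixed $\eta$, continuous dependence on $q$ makes the two functions agree to $o(1)$ in $C^1[-\eta,\eta]$.

Now let $\eta\to\infty$ slowly enough with $\ell$ that all these errors vanish. Then $\psi^{\rm in}\to\varphi_\nu(y)$ locally in $C^1$, and likewise $\psi^{\rm up}\to\varphi_\nu(-y)$. Their Wronskian in $y$ tends to $2ic_0c_+$. Applying Eq. (16) once more with base point $y=\eta$, we obtain for bounded $x$

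$$
q^{1/4}\psi^{\rm in}=\begin{cases}c_+e^{iS}+o(1),&y\le-\eta,\\ c_0e^{-iS}+c_-e^{iS}+o(1),&y\ge\eta.\end{cases} \tag{17}
$$

These estimates also give

$$
(1+|q|)^{1/4}|\psi^{\rm in}|+(1+|q|)^{-1/4}|\psi^{\rm in}_y|\le Ce^{C|x|} \tag{18}
$$

for $|x|\le1$. Gronwall's inequality for $|Y'|^2+{\rm Re}\,Q\,|Y|^2$ extends the bound to all $x$, since $Q'/{\rm Re}\,Q$ and ${\rm Im}\,Q/\sqrt{{\rm Re}\,Q}$ are bounded for $|x|\ge1$.

Put $S_\infty=\lim_{r\to\infty}(S-\omega x-is\ln r)$. Then $\psi^{\rm up}=c_+(\ell\mu/\omega^2)^{1/4}e^{iS_\infty}Y^{\rm up}$, and Eq. (5) becomes

$$
G_\omega(x)=\frac{i\,e^{iS_\infty}\,[1+o(1)]}{2c_0\,(\ell\mu)^{1/4}\,\omega^{1/2}}\;\psi^{\rm in}(x). \tag{19}
$$

*Step 3: the phases are asymptotically linear in $\nu$.* By Eq. (6),

$$
\partial_\nu\sqrt Q=\frac{\lambda w_1}{2|p|}+O\!\left(\frac1{\ell|p|^3}\right).
$$

The first term equals $1/|x|+O(1)$ near the light ring. The second integrates to $O(\eta^{-2}+\ell^{-1})$. At fixed $x\neq0$ this gives

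$$
\partial_\nu S=\tfrac12\ln(\ell\mu)+T(x)+o(1),\qquad T(x)=\ln|x|+\int_0^x\left(\frac{\lambda w_1}{2p}-\frac1{x'}\right)dx'. \tag{20}
$$

At large $r$, $\partial_\nu(\sqrt Q-\omega)=O(r^{-2})$ uniformly in $\ell$. Dominated convergence then gives $\partial_\nu S_\infty=\frac12\ln(\ell\mu)+T_\infty+o(1)$, where $T_\infty=\lim_{x\to\infty}[T(x)-\lambda x]$.

*Step 4: integration over the data.* We show that, up to a factor independent of $\nu$,

$$
e^{-i\nu\lambda u_\ell}\,\hat\Phi\;\longrightarrow\;\int_0^\infty dz\,z^{-1/2-i\nu}H(z), \tag{21}
$$

where

$$
\lambda u_\ell=\begin{cases}\ln(2\ell\mu)+T(x_c)+T_\infty,&\text{cases (a), (b)},\\ \frac12\ln(4\ell\mu)+T_\infty,&\text{cases (c), (d)}.\end{cases} \tag{22}
$$

In cases (a) and (b), Eq. (18) makes the region $|x-x_c|>|x_c|/2$ negligible. Across the Gaussian, $S(x)=S(x_c)+\ell p(x_c)(x-x_c)+o(1)$. Averaging therefore multiplies each term of Eq. (17) by $e^{-[\ell\sigma p(x_c)]^2/2}$, which has a nonzero limit. The terms proportional to $e^{iS}$, combined with Eqs. (19) and (20), give $c_+$ in case (a) and $c_-$ in case (b). By Eq. (15), this is Eq. (21).

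In case (b), the term $c_0e^{-iS}$ adds the prompt pulse. Its contribution to Eq. (21) is a bounded constant times $e^{-i\nu[\ln(2\ell\mu)+2T(x_c)]}$, plus $o(1)$. By the Riemann–Lebesgue lemma, it drops out of the band-limited inverse transform at bounded $\tau$.

In case (c), Eq. (18) and dominated convergence reduce the integral to the average of $\varphi_\nu$ over a normal distribution with mean $y_c$ and variance $\varsigma^2$. For a small contour tilt, this average commutes with the integral in Eq. (13). The Gaussian average of $E$ is a nonzero constant times the tabulated $H$.

In case (d), the integral over $|y|\le y_1$ tends to $g(0)\int_{-y_1}^{y_1}\varphi_\nu\,dy$. On $|y|>y_1$, substitute $\psi^{\rm in}=-\psi^{\rm in}_{yy}/q$ and integrate by parts twice. By Eq. (18), the boundary terms are $O(y_1^{-3/2})$. For $|x|\le1$ we have $(g/q)_{yy}=O(y^{-4})$, which contributes $O(y_1^{-7/2})$. The region $|x|>1$ contributes $o(1)$.

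The limit is thus $g(0)\int\varphi_\nu\,dy$. This improper integral converges by Eq. (14), so it equals the $\varsigma\to\infty$ limit of $\int\varphi_\nu e^{-y^2/2\varsigma^2}dy$. Taking that limit in case (c) with $y_c=0$ gives $H=e^{-iz^2/4}$.

*Step 5: filtering.* In every case the integral in Eq. (21) converges locally uniformly in $\nu$. It is the Fourier transform of $z^{1/2}H(z)$, which is smooth in $\tau$ and is a tempered distribution because it has a bounded primitive.

By Eq. (8), any mirror factors in $F$ tend to one, and

$$
F\to F_d(\nu)=\prod_{k=0}^{d-1}\frac{\nu+i(k+\frac12)}{\nu-i(k+\frac12)}.
$$

The inner limit in Eq. (12) is therefore the filter $F_d$ applied to $z^{1/2}H$, convolved with the inverse transform of $\Pi(\nu/B)$. The latter is a Schwartz approximate identity, so the convolution disappears as $B\to\infty$, locally with all derivatives.

It remains to apply $F_d$. The Taylor series of $H$ converges uniformly on every half-line $\tau\ge\tau_0$, so Eq. (2) acts term by term. It multiplies $z^{n+1/2}$ by

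$$
\prod_{k=0}^{d-1}\frac{n-k}{n+k+1}=\frac{n(n-1)\cdots(n-d+1)}{(d-1)!}\int_0^1dv\,v^n(1-v)^{d-1}.
$$

Summing over $n$ gives Eq. (12). ∎

The potential $(\ell^2+\frac14)\,{\rm sech}^2x$ provides an independent check. Its exact Green function is $\frac12P_{-1/2+i\ell}(\cosh\xi)$, with $\cosh\xi=(e^u+\sinh x)/\cosh x$. At large $\ell$, the positive-frequency part is proportional to $e^{-i\ell\xi}/\sqrt{\sinh\xi}$. Expanding $\xi$ at late times reproduces cases (a), (b) and (c) for pointlike data, including the times (22).

In cases (a) and (b), the position of the data affects only $C_\ell$ and $u_\ell$. We denote the two shapes by $D_+$ (inside) and $D_-$ (outside), and define the complex frequency of a waveform $h$ as $i\dot h/h$.

**Result 5.** *Let $Z(\zeta)=\zeta\,[j_{d-1}(\zeta)+i\,j_d(\zeta)]$ with $\zeta=z/2$, and let $\vartheta=\arg Z$ with $\vartheta(0^+)=0$. Then*

$$
D_+=i^d z^{1/2}e^{iz/2}Z(z/2),\qquad D_-=D_+^*. \tag{23}
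$$

*The unfiltered and filtered complex frequencies are*

$$
\begin{aligned}
\omega^{\rm unf}_\pm&=\omega_{\rm LR}\pm\lambda z-\tfrac i2\lambda,\\
\omega^{\rm fil}_\pm&=\omega_{\rm LR}\pm\lambda\,(z-d\sin2\vartheta)-i\lambda\left(\tfrac12+d\cos2\vartheta\right).
\end{aligned} \tag{24}
$$

*The angle $\vartheta$ decreases strictly from $\infty$ to $0$ as $u$ increases.*

*Proof.* Insert $H=e^{iz}$ and $v=(1+t)/2$ in Eq. (12). Equation (23) follows from Poisson's integral

$$
\int_{-1}^1dt\,e^{i\zeta t}(1-t^2)^{d-1}=2^d(d-1)!\,\zeta^{1-d}j_{d-1}(\zeta)
$$

and its $\zeta$ derivative. The Bessel recurrences give

$$
Z_\zeta=iZ+\frac d\zeta Z^*,\qquad \vartheta_\zeta=1-\frac d\zeta\sin2\vartheta. \tag{25}
$$

The first equation is linear over the reals, so $Z$ has no zeros for $\zeta>0$. With $\partial_u=-\lambda\zeta\partial_\zeta$, it yields Eq. (24).

At the origin, $\vartheta_\zeta=1/(2d+1)>0$. At a first zero of $\vartheta_\zeta$, Eq. (25) would give $\vartheta_{\zeta\zeta}=1/\zeta>0$, which is impossible. Hence $\vartheta_\zeta>0$ everywhere, and $\vartheta_\zeta\to1$ at infinity. ∎

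Equation (24) has four consequences.

First, the light ring separates the two behaviors sharply. Since $z-d\sin2\vartheta=\zeta(1+\vartheta_\zeta)>0$, narrow data inside the ring oscillate above $\omega_{\rm LR}$ at all times. Narrow data outside oscillate below it, with the same envelope modulus.

Second, the effect of the filter has a fixed size. At equal $u$, with no realigning time shift,

$$
\left|\omega^{\rm fil}_\pm-\omega^{\rm unf}_\pm\right|=(N+1)\,\lambda. \tag{26}
$$

Third, the filter generates an evolving decay rate, although the unfiltered rate is the constant $\lambda/2$. The filtered envelope has its last maximum at the smallest $\vartheta$ with $\cos2\vartheta=-1/(2d)$. Afterward its decay rate rises strictly from $0$ to $(N+\frac32)\lambda$. It therefore crosses $\kappa$ exactly once in this final decay, provided $(N+\frac32)\lambda>\kappa$. In Schwarzschild this holds for every $N$, since $3/(2\sqrt{27})>1/4$. The crossing occurs even though $\kappa$ appears nowhere in Eq. (23).

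Fourth, the filter sets the frequency at which this decay begins. The last maximum lies at some $\zeta_*$ with $\pi/4<\vartheta<\pi/2$. Positivity of $\vartheta_\zeta$ at $\vartheta=\pi/4$ gives $\zeta_*>d$. Also, $\zeta_*$ is smaller than the first positive zero of $j_{d-1}$, which is $d+O(d^{1/3})$ [23]. At that maximum,

$$
d<\frac{|{\rm Re}\,\omega^{\rm fil}_\pm-\omega_{\rm LR}|}{\lambda}=2\zeta_*-\sqrt{d^2-\tfrac14}\le d+O(d^{1/3}). \tag{27}
$$

With $\ell\to\infty$ taken first, the offset thus grows linearly with the number of filtered overtones.

## V. Discussion

Reference [13] observed that filtered vacuum perturbations resemble the DW and that their morphology depends on where the data lie. We have made both observations precise. At every Schwarzschild multipole, vacuum data reproduce any smooth filtered waveform exactly on a finite window. At large multipole, in Schwarzschild and Kerr, Gaussian data produce the explicit waveforms (12), and narrow data undergo a transition exactly at the light ring.

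The closed form also separates the roles of the data, the black hole and the filter. Narrow data away from the ring supply an amplitude, an arrival time and one sign. The light ring supplies $\omega_{\rm LR}$ and $\lambda$. The filter produces the envelope maxima and the whole evolution of the decay rate.

The share of the signal in the ACP sector depends on the regime. Result 3 places all of it there when $N\to\infty$ at fixed $\ell$. In Result 4, by contrast, the decaying signal of pointlike data arrives at $u_\ell\to\infty$, long after $\Phi_{\rm ac}$ has vanished. A DW-like decay therefore need not belong to that sector.

Results 4 and 5 are limit statements, and we have neither bounded their error at low $\ell$ nor compared them with numerical evolutions. For $\ell=2$ in Schwarzschild, $\omega_{\rm LR}/\lambda$ is only $5/2$, so Eq. (23) should not be used as a $(2,2)$ template. The results also do not give the waveform of a plunging particle, which requires integrating the Green function along the trajectory. Nor do they exclude inference within an assumed source model, as in Refs. [6,12]. The $1/\ell$ corrections and the trajectory integral are the next steps toward a template for the $(4,4)$ multipole, where the stationary-phase models perform poorly [13].
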